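\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\se}{{\mathsf e}}
\newcommand{\sff}{{\mathsf f}}
\newcommand{\ty}{{\mathsf p}}
\newcommand{\hh}{{\mathbf h}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\sq}{\phantom{1}\hfill$\qed$\smallskip}
\newcommand{\rmk}{{\bf Comment.\ }}
\renewcommand{\tilde}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
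\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Open image theorem for rigid DAHA modules]
{Open image theorem for rigid DAHA modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cherednik attached to an elliptic curve $E$ over a number field a
projective Galois action on the rigid modules of the double affine
Hecke algebra of type $A_1$ at roots of unity. We prove the analogue
of Serre's open image theorem for this action. Let $E$ have no complex
multiplication and let $\ell$ be a sufficiently large prime. Then for
all generalized Verlinde algebras with integral parameter $k\ge2$ at
$\ell$th roots of unity, and for all primes $p$, the action on the
symmetric part has open image in the $p$-adic projective unitary group.
It suffices that $\ell\ge37$ and that the Galois image on $E[\ell]$
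contain $SL_2(\F_\ell)$. The result extends to the modules of the same
dimensions at all roots of unity of $\ell$-power order. We also show
that these actions are specializations of one representation over
$\Z_\ell[[q-1]]$, whose value at $q=1$ is a symmetric power of the
Tate module of $E$.
\end{abstract}

\maketitle

{\tiny
\centerline{{\bf MSC} (2020): 20C08, 11F80, 11G05, 14D07, 14G32, 33D52}
}
\smallskip

\tableofcontents

\setcounter{section}{-1}
\section{\sc Introduction}
A {\em rigid module\,} $V$ of the double affine Hecke algebra (DAHA) of
type $A_1$ defines a rigid local system on the quotient of a punctured
elliptic curve $E$ by $\pm1$. Cherednik \cite{Ch2} observed that the
absolute Galois group therefore acts projectively on the $p$-adic
completions of $V$, provided that $E$ is defined over a number field
$K$ and $q$ is a root of unity. He proposed these representations as a
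ramified counterpart of the {\em Tate module\,} of $E$.

Two basic properties of Tate modules have been missing in this theory.
First, the groups $E[\ell^i]$ form a projective system. The
compatibility of the DAHA actions at different roots of unity is posed
as an open problem in the last section of \cite{Ch2}. Second, by
Serre's theorem \cite{Se}, the Galois image on the Tate module is open
unless $E$ has complex multiplication. We establish both properties for
a family of modules that includes the {\em generalized Verlinde
algebras\,} of prime level and integral parameter.

\subsection{\bf Deforming Tate modules}
Let $q^{1/4}$ have odd order $N$, let $F=\Q(q)$, and let $V=V_n$ be the
rigid module of odd dimension $n=2m+1<N$ with $t=q^{-n/2}$.
Equivalently, $t=q^k$ and $n=N-2k$. This module is one of the two
halves of the generalized Verlinde algebra with parameter $k$; see
Propositions 1.5 and 1.7 of \cite{Ch2}. The usual Verlinde algebra
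corresponds to $k=1$.

Taking a tangent vector at the origin of $E$ as the base point, one
gets an action of $G_{K(q)}=\mathrm{Gal}(\overline\Q/K(q))$ that
commutes with the DAHA generator $T$. It preserves the {\em symmetric
part\,} $V^{sym}$, which has dimension $d=m+1$ and carries a Hermitian
form over $F$. So for each prime $p$ there is a homomorphism
\begin{equation}\label{rho}
\rho_{q,p}:\ G_{K(q)}\to \mathbf G(\Q_p),\qquad
\mathbf G=\mathrm{Res}_{F^+/\Q}\,PU(V^{sym}),
\end{equation}
where $F^+$ is the maximal real subfield of $F$.

Our starting point is that $\rho_{q,\ell}$ is congruent to
$\Sym^mE[\ell]$ when $N$ is a power of a prime $\ell>n$. This leaves
few possibilities for the Zariski closure of its image in
$PGL_d$, and all of them but $PGL_d$ itself preserve a bilinear form.
We exclude these by calculating Hodge--Tate weights.

\subsection{\bf The main results of the paper}
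The assumptions on $\ell$ below depend only on $E[\ell]$. In
particular, the dimension of the module may grow with $\ell$.

$(i)$ Theorem \ref{MAIN} is the main result. Let $\ell\ge37$ be a prime
such that the image of $G_K$ on $E[\ell]$ contains $SL_2(\F_\ell)$.
Then {\em the image of $\rho_{q,p}$ is open in $\mathbf G(\Q_p)$ for
every power $N$ of $\ell$, every $2\le d\le(\ell-3)/2$ and every
prime $p$}. If $E$ has no complex multiplication, this applies to all
but finitely many $\ell$. For $N=\ell$, it covers all integers $k\ge2$.
For $k=1$, the image is finite.

$(ii)$ Theorem \ref{INTERP} solves the compatibility problem along the
tower of $\ell$-power roots of unity, for $n<\ell$. All the
$\rho_{q,\ell}$ come from a single homomorphism
$G_{K(\mu_{\ell^\infty})}\to PGL_d(\Z_\ell[[q-1]])$, which deforms
$\Sym^mT_\ell E$.

$(iii)$ The $\rho_{q,p}$ are the projectivizations of a compatible
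system of geometric origin. Theorem \ref{HODGE} gives its Hodge numbers
at all embeddings of $F$.

$(iv)$ Corollary \ref{WHOLE} treats the action on the whole module $V$.
Corollary \ref{JONES} answers the question in \cite{Ch2} on the
algebraicity of the ``arithmetic refined Jones polynomials'' for these
modules.

$(v)$ For a {\em fixed\,} module and a fixed $p$, the theorem of Cadoret
and Tamagawa \cite{CT} compares the Galois image with the image of the
modular group for all but finitely many $j(E)\in K$. It does not
identify the exceptions, which depend on the module. Here $E$ is fixed
and the module varies. The spaces $V^{sym}$ are related to the quantum
representations of the one-holed torus \cite{Ki}; see \cite{DGS} for
recent results on the images of mapping class groups in quantum
representations.

$(vi)$ Several ingredients have predecessors. The geometric origin comes
from Katz' theory \cite{Ka}. For the modular group acting in the quantum
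representations, the congruence with symmetric powers is due to Gilmer
and Masbaum \cite{GM}, and the limit $q\to1$ to Santharoubane \cite{Sa}.
Proposition \ref{LIMIT} is a DAHA version of these two results.
Calculating Hodge numbers by degeneration follows \cite{BFM,Go}.
Reduction modulo $1-q$ was used by Darmon \cite{Da} for rigid local
systems of rank two, and by Zarhin and Xue \cite{Za,XZ} to find
endomorphism rings and Hodge groups of superelliptic Jacobians.

\section{\sc Rigid modules and Hodge numbers}
\subsection{\bf Main definitions}\label{sec:def}
Throughout the paper, $\ell\ge5$ is a prime, $N>1$ is a power of
$\ell$, and
$$
m\ge1,\qquad d=m+1,\qquad n=2m+1<\ell .
$$
We write $v=q^{1/4}$ and set $t^{1/2}=v^{-n}$. Here $v$ is either a
variable or a primitive $N$th root of unity. In the latter case,
$F=\Q(v)$.

The DAHA of type $A_1$ is generated by $X^{\pm1},T,\pi$ subject to
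$$
TXT=X^{-1},\ \ \pi^2=1,\ \ \pi X\pi=v^2X^{-1},\ \
(T-t^{1/2})(T+t^{-1/2})=0 ,
$$
and $Y=\pi T$; see \cite{Ch1}. It acts on Laurent polynomials in $X$ by
\begin{align*}
&(\pi f)(X)=f(v^2X^{-1}),\qquad
a(X)=\frac{t^{1/2}X-t^{-1/2}X^{-1}}{X-X^{-1}},\\
&(Tf)(X)=a(X)f(X^{-1})+\bigl(t^{1/2}-a(X)\bigr)f(X).
\end{align*}
The same formulas define an action on the space $V=V_n$ of
$\Q(v)$-valued functions on the set $\{v^{2i+1}:|i|\le m\}$. Indeed, the
only point of this set whose inverse is outside it is $v^n$, and this is
the only zero of $a(X)$ in the set. This quotient of the polynomial
representation is denoted by $V^+_n$ in \cite{Ch2}.

Let $f_i\in V$ be the characteristic function of $v^{2i+1}$. The
spectrum of $X$ is simple, $\pi f_i=f_{-i}$, and $X,T$ act irreducibly
on each plane
\begin{equation}\label{blocks}
B_j=\langle f_j,f_{-1-j}\rangle,\qquad 0\le j<m .
\end{equation}
So $V$ is absolutely irreducible. We put $B_m=\langle f_m\rangle$.

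The space $V^{sym}=\{f:Tf=t^{1/2}f\}$ consists of the functions of
$\cZ=X+X^{-1}$. It meets each $B_j$, $0\le j\le m$, in a line. The
operator $\cL=Y+Y^{-1}$ acts on it as $(T+t^{-1/2})\pi$, that is,
\begin{equation}\label{macd}
(\cL f)(X)=a(X)f(v^2X)+a(X^{-1})f(v^{-2}X).
\end{equation}

{\sf Rigidity.}
Following Section 2.1 of \cite{Ch2}, let $\tilde X=v^{-1}X$,
$\tilde Y=vY$, $\tilde T=vT$ and
$$
\tilde A=XT,\quad \tilde B=vXTY,\quad \tilde C=T^{-1}Y .
$$
The last three elements are involutions, and
\begin{equation}\label{ABC}
\tilde A\tilde B\tilde C=\tilde T,\qquad
\tilde A\tilde B\tilde A=\tilde X\pi,\qquad
\tilde A\tilde C\tilde A=\tilde X^2\pi .
\end{equation}
Thus $V$ is a local system on
$\mathbb P^1\setminus\{\alpha_1,\alpha_2,\alpha_3,\alpha_0\}$ with local
monodromies $\tilde A,\tilde B,\tilde C,\tilde T^{-1}$. Here
$\mathbb P^1=E/\pm1$, the point $\alpha_0$ is the image of the origin,
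and the other $\alpha_i$ are the images of the points of order $2$.

Each of the three involutions has trace $1$ in $V$. So each local
monodromy is semisimple with two eigenvalues of multiplicities $d$ and
$m$. Since $4(d^2+m^2)=2n^2+2$, the local system is {\em rigid\,}: it is
determined up to isomorphism by its local monodromies
\cite[Theorem 1.1.2]{Ka}. In particular, at a root of unity $V$ has an
invariant nondegenerate Hermitian form over $F$, unique up to
proportionality. The eigenspaces of $T$ are orthogonal, so the form is
nondegenerate on $V^{sym}$.
\smallskip

{\sf The modular group.}
The automorphisms $\tau_\pm$ of the DAHA fix $T$ and are given by
\begin{equation}\label{tau}
\tau_+(\tilde X)=\tilde X,\ \ \tau_+(\tilde Y)=\tilde X\tilde Y,\qquad
\tau_-(\tilde Y)=\tilde Y,\ \ \tau_-(\tilde X)=\tilde Y\tilde X .
\end{equation}
Up to inversion, they are induced by the two standard generators of the
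braid group of the points $\alpha_1,\alpha_2,\alpha_3$
\cite[Section 2.1]{Ch2}. The elements $\tilde X,\tilde Y$ give a basis
of $H_1(E,\Z)$, in which $\tau_+$ and $\tau_-$ become
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$.

Let $z_j=v^{2j+1}+v^{-2j-1}$, and let $G$ be the polynomial of degree at
most $m$ with $G(z_j)=v^{j(j+1)}$ for $0\le j\le m$. Then
$\tau_\pm$ act on $\End V$ as the conjugations by
\begin{equation}\label{gauss}
\gamma_+=G(\cZ),\qquad \gamma_-=G(\cL)^{-1}.
\end{equation}
Indeed, $\gamma_+f_i=v^{i(i+1)}f_i$, so $\gamma_+$ commutes with $X,T$
and $\gamma_+\pi\gamma_+^{-1}=\tilde X\pi$. The automorphism
$\sigma=\tau_+\tau_-^{-1}\tau_+$ is a conjugation in $\End V$ by
rigidity. It satisfies $\sigma(X)=Y^{-1}$ and
$\sigma\tau_+\sigma^{-1}=\tau_-^{-1}$ \cite[Section 1.1]{Ch2}, which
gives the formula for $\gamma_-$.

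\subsection{\bf The limit $q\to1$}
Let $v$ be a variable. We set
$$
R=\Z_\ell[[v-1]],\quad \hbar=v-v^{-1},\quad
\se=\frac{\cZ-2}{\hbar},\quad \sff=\frac{\cL-2}{\hbar}.
$$
Then $R=\Z_\ell[[q-1]]$ and $R/\hbar R=\Z_\ell$. Extend the scalars of
$V$ to the field of fractions of $R$, and let $\cM\subset V^{sym}$ be the
free $R$-module with basis $e_i=\se^i(1)$, $0\le i\le m$.

\begin{proposition}\label{LIMIT}
The operators $\gamma_\pm$ belong to $GL(\cM)$. There is an isomorphism
$\cM/\hbar\cM\simeq\Sym^m\Z_\ell^2$ under which $\gamma_+$ and
$\gamma_-$ act as
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$.
The specialization of $\cM$ at a primitive $N$th root of unity is a
lattice in the corresponding $V^{sym}\otimes_\Q\Q_\ell$.
\end{proposition}

{\em Proof.} Put $[i]=(v^i-v^{-i})/\hbar$, which is a unit of $R$ for
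$0<i<\ell$. The eigenvalues $y_j=(z_j-2)/\hbar$ of $\se$ lie in
$\hbar R$, and
\begin{equation}\label{nodes}
y_j-y_i=\hbar\,[j-i]\,[j+i+1]\in\hbar R^\times\qquad(0\le i<j\le m).
\end{equation}
This gives the last claim. Also, $\se$ preserves $\cM$, with
$\se e_i=e_{i+1}$ for $i<m$ and $\se e_m\equiv0$ modulo $\hbar$.

Let $w=\cZ-2$. In the polynomial representation,
$(\cL-2)w^i=\sum_{j\le i}b_{ij}w^j$ with $b_{ij}\in\Z[v^{\pm1}]$.
Substitute $v=e^\eta$ and $X=e^\xi$, so that $w(\xi)=2\cosh\xi-2$. By
(\ref{macd}),
$$
\cL w^i=\frac{\sinh(\xi-n\eta)\,w(\xi+2\eta)^i+
\sinh(\xi+n\eta)\,w(\xi-2\eta)^i}{\sinh\xi}.
$$
This is a power series in $\xi^2,\eta^2$, equal to $2w^i$ at $\eta=0$.
Its lowest homogeneous part has degree $2i$ and equals
$2\xi^{2i}-16\,i(d-i)\eta^2\xi^{2i-2}+\cdots$. Therefore $\hbar^2$
divides $b_{ii}$, the power $\hbar^{2(i-j)}$ divides $b_{ij}$, and
$b_{i,i-1}/\hbar^2=-4i(d-i)$ at $v=1$. Since
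$\sff e_i=\sum_jb_{ij}\hbar^{j-i-1}e_j$, the operator $\sff$ preserves
$\cM$ and
$$
\sff e_i\equiv-4i(d-i)\,e_{i-1}\pmod\hbar .
$$
As $m<\ell$, we can identify $\cM/\hbar\cM$ with $\Sym^m\Z_\ell^2$ so
that $\se/2$ and $-\sff/2$ become the two standard nilpotent generators
of $\mathfrak{sl}_2$.

It remains to show that $P(y)=G(2+\hbar y)$ belongs to $R[y]$ and is
congruent to $\sum_{i\le m}(y/2)^i/i!$ modulo $\hbar$. Its coefficients
lie in $R[1/\hbar]$ by (\ref{nodes}). Let $\psi(w)=w+\cdots$ be the
analytic germ with $\psi(w(\xi))=\xi^2$. Then $P$ interpolates the
function
$$
\exp\Bigl(\frac{\psi(\hbar y)}{4\eta}-\frac\eta4\Bigr)
$$
at the points $y_0,\ldots,y_m$. This function is analytic near
$(\eta,y)=(0,0)$ and equals $e^{y/2}$ at $\eta=0$. All $y_j$ tend to $0$
with $\eta$, so $P$ tends to the Taylor polynomial of $e^{y/2}$. In
particular, its coefficients have no pole at $v=1$ and lie in $R$.
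\sq

\subsection{\bf The motives}\label{sec:motives}
From now on, $v$ is a primitive $N$th root of unity unless stated
otherwise. Let $S=\mathbb P^1\setminus\{0,1,\infty\}$ and
$$
\cC=\{(\lambda,z):\lambda\in S,\ z\ne0,1,\lambda,\infty\},
$$
both considered over $F$. We take $\alpha_0=\infty$ and
$\{\alpha_1,\alpha_2,\alpha_3\}=\{0,1,\lambda\}$. Twist $V$ by the rank
one local system with monodromy $v^{1-n}$ at $\alpha_0$ and $v^{n-1}$ at
$\alpha_1$. After this twist, $V^{sym}$ is the space of invariants of
the monodromy at $\alpha_0$.

By \cite[Theorem 8.4.1]{Ka}, the twisted local system is the restriction
to a fiber of $\cC\to S$ of a sheaf
$$
\cV=\mathrm{gr}^W_r\,(R^r\varpi_!F)^\chi .
$$
Here $\varpi$ is a smooth affine family over $\cC$ of
$\mu_{2N}$-covers of complements of hyperplanes, given by an equation
with rational coefficients, and $\chi$ is a faithful character of
$\mu_{2N}$. The $p$-adic realizations of $\cV$ are lisse and tame away
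from the primes dividing $2Np$. Their Frobenius polynomials have
coefficients in $F$ and do not depend on the place of $F$.

Let $\cW$ be the sheaf on $S$ of local invariants of $\cV$ along
$z=\infty$. It is lisse of rank $d$. A loop in $S$, lifted along a
tangential section at $z=\infty$, acts on the fundamental group of the
fiber by a pure braid. Schur's lemma and (\ref{gauss}) give the
following.
\begin{equation}\label{mono}
\parbox{0.82\textwidth}{\em The group $\pi_1(S(\C))$ has two free
generators that act on $\cW$ by $\gamma_+^2,\gamma_-^2\in GL(V^{sym})$,
up to scalars.}
\end{equation}

All operations used to define $\cV$ and $\cW$ exist for perverse Nori
motives and commute with the $p$-adic and Hodge realizations
\cite{IM,Tu}. So for a number field $K\supset F$ and $\lambda\in S(K)$,
the fiber $W=\cW_\lambda$ is a Nori motive over $K$ with coefficients in
$F$. For $\iota:F\to\overline\Q_p$, let $W_\iota$ be the corresponding
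representation of $G_K$. We need two of its properties.
\smallskip

{\sf Compatibility.} The $W_\iota$ form an $F$-rational compatible
system. Indeed, by tameness, the local invariants at $\alpha_0$ commute
with reduction modulo the primes of $K$ that do not divide $2Np$ and at
which the $\alpha_i$ stay distinct. On a curve over a finite field,
compatible semisimple sheaves are also compatible at the punctures
\cite[Th\'eor\`eme 9.8]{De}.
\smallskip

{\sf Hodge--Tate weights.} Each $W_\iota$ is de Rham, and the comparison
theorem holds for Nori motives \cite{DN}. Identify $\overline\Q_p$ with
$\C$ and let $\varsigma:K\to\overline\Q_p$ be an embedding. Then the
multiplicities of the Hodge--Tate weights of $W_\iota$ at $\varsigma$
are the Hodge numbers of the $\iota$-component of the Hodge realization
of $\cW$ at $\varsigma$.

The corresponding component $\cV_{\varsigma,\iota}$ of $\cV$ is a
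polarizable complex variation of Hodge structure on $\cC(\C)$. Changing
$\varsigma$ only replaces $\chi$ by a power. So the restriction of
$\cV_{\varsigma,\iota}$ to a fiber is the twisted module $V$ with $v$
replaced by $\iota(v)^{s}$. The unit $s\in(\Z/N)^\times$ depends only on
$\varsigma$, and all units occur. We define
$c=c(\varsigma,\iota)\in\R/\Z$, an element of order $N$, by
\begin{equation}\label{defc}
e^{2\pi\sqrt{-1}\,c}=\iota(v)^{2s}.
\end{equation}

\subsection{\bf Hodge numbers}
For $c\in\R/\Z$ of order $N$ and $1\le j\le m$, put
\begin{equation}\label{delta}
\delta_j=\fl{2(j+d)c}+\fl{2(j-d)c}-\fl{(2j+1)c}-\fl{(2j-1)c}.
\end{equation}
This does not depend on the representative of $c$. Consider the $d$
integers $\delta_1+\cdots+\delta_j$, $0\le j\le m$. Let $\hh(c)$ be the
sequence of multiplicities of their values, taken in increasing order of
the values. We identify such a sequence with its reverse, and call it
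{\em symmetric\,} if it is a palindrome.

\begin{theorem}\label{HODGE}
The multiplicities of the Hodge--Tate weights of $W_\iota$ at
$\varsigma$ are given by $\hh(c)$, where $c=c(\varsigma,\iota)$.
\end{theorem}

Recall that a polarized variation with finite local monodromy along a
normal crossing divisor extends over the divisor on a local finite
cover \cite{Sch}. The local monodromies act on the limit Hodge structure
by automorphisms. In particular, a one-dimensional eigenspace $L$ has a
single Hodge type, and we denote its first index by $\ty(L)$.

\begin{lemma}\label{RANK2}
Consider an irreducible polarized variation of rank two on the sphere
with three punctures. Let its local monodromies be nonscalar of finite
order, and let the ratio of the eigenvalues at the third puncture be
$-1$. Let $L_1,L_2$ be eigenlines at the first two punctures. Define
$\vartheta_i\in(-\frac12,\frac12)$ by requiring that the other
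eigenvalue divided by the eigenvalue on $L_i$ be
$-e^{2\pi\sqrt{-1}\,\vartheta_i}$. Then
$$
\ty(L_1)-\ty(L_2)=\epsilon\,\fl{\vartheta_1-\vartheta_2+\tfrac12},
$$
where the sign $\epsilon$ depends only on the orientation conventions.
\end{lemma}

{\em Proof.} If there is one Hodge type, the monodromy is unitary. The
axes of the three rotations form a right spherical triangle, so
$|\tan\pi\vartheta_1\tan\pi\vartheta_2|<1$. Hence
$|\vartheta_1|+|\vartheta_2|<\frac12$, and both sides vanish.

Otherwise there are two types, which are adjacent by irreducibility, and
the period map to the disc is not constant. Let $\vartheta_i^+$
correspond to the eigenlines of the higher type. The other eigenlines
correspond to $-\vartheta_i^+$. The pullback of the Poincar\'e metric
has cone angles $2\pi(\frac12-\epsilon\vartheta_1^+)$,
$2\pi(\frac12-\epsilon\vartheta_2^+)$ and $\pi$ at the punctures, up to
adding nonnegative multiples of $2\pi$. By the Gauss--Bonnet formula,
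the sum of these angles is less than $2\pi$. Thus
$\epsilon\vartheta_1^++\epsilon\vartheta_2^+>\frac12$, and both summands
lie in $(0,\frac12)$. The formula follows for all four choices of
$L_1,L_2$.
\sq

{\em Proof of Theorem \ref{HODGE}.}
We work with $\cV_{\varsigma,\iota}$ and write $v$ for $\iota(v)^s$. The
rank one twist does not affect ratios of eigenvalues, and we suppress
it. Identify $\cC$ with the moduli space $M_{0,5}$ and let
$\alpha_2,\alpha_3$ collide. The corresponding fiber of
$\overline M_{0,5}\to\overline S$ has two components $D,D'$ meeting at a
node. By (\ref{ABC}), we have
$(\tilde X\pi)(\tilde X^2\pi)\tilde A\,\tilde T^{-1}=1$. So the local
monodromies on these components are
$$
\tilde X\pi,\ \tilde X^2\pi,\ \tilde X\ \text{ on }D',\qquad
\tilde X^{-1},\ \tilde A,\ \tilde T^{-1}\ \text{ on }D,
$$
where $\tilde X^{\pm1}$ correspond to the node. The monodromy around $D$
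is a scalar multiple of $\gamma_+^{\pm2}$, and the scalar is a root of
unity by quasi-unipotence. The monodromy around $D'$ differs from it by
$\tilde X^{\pm1}$. Both have finite order, so we obtain limit variations
on $D$ and $D'$.

At the node, each eigenline $\C f_i$ of $\tilde X$ has a Hodge type
$\ty(f_i)$. The monodromy group on $D'$ is finite, so the Hodge
decomposition is flat there. It is therefore preserved by $\pi$, and
$\ty(f_i)=\ty(f_{-i})$.

The eigenvalues $v^{2j(j+1)}$ of $\gamma_+^2$ on the spaces $B_j$ are
distinct, because $2m<\ell$. Hence the $B_j$ are subvariations on $D$.
Let $\ty_j$ be the type of the line $B_j\cap V^{sym}$ at
$\alpha_0\in D$. The Hodge numbers of $\cW$ are constant along
$z=\infty$, including this boundary point. So they are the
multiplicities in the list $\ty_0,\ldots,\ty_m$.

Let $b$ be the integer nearest to $nc$, and put
$$
x=b-nc,\qquad x_j=(2j+1)c-\fl{(2j+1)c}-\tfrac12 .
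$$
Apply Lemma \ref{RANK2} to $B_j$ for $j<m$. For $\tilde T^{-1}$ and the
line $B_j\cap V^{sym}$, the ratio of the eigenvalues is $-t$, so
$\vartheta=x$. For $\tilde X^{-1}$ and $f_j$, it is $v^{2(2j+1)}$, so
$\vartheta=x_j$. For $f_{-1-j}$, we have $\vartheta=-x_j$. Using
$\ty(f_{-1-j})=\ty(f_{j+1})$, we get
\begin{align*}
\epsilon\,\bigl(\ty_j-\ty(f_j)\bigr)&=\fl{x-x_j+\tfrac12}
=b-\fl{2(j+d)c}+\fl{(2j+1)c},\\
\epsilon\,\bigl(\ty_j-\ty(f_{j+1})\bigr)&=\fl{x+x_j+\tfrac12}
=b+\fl{2(j+1-d)c}-\fl{(2j+1)c}.
\end{align*}
The first formula also holds for $j=m$. Its left-hand side then vanishes
because $B_m$ has rank one, and its right-hand side is
$b-\fl{2nc}+\fl{nc}=0$. Subtracting the second formula for $j-1$ from
the first for $j$ gives $\ty_j-\ty_{j-1}=-\epsilon\delta_j$.
\sq

\subsection{\bf Absence of symmetries}
The next proposition contains all that we need to know about the
sequences $\hh(c)$.

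\begin{proposition}\label{ASYM}
Let $\ell\ge37$ and $2\le d\le(\ell-3)/2$.

(i) If $d\ge3$, then $\hh(c)$ is not symmetric for some $c$ of order $N$.

(ii) If $u\in(\Z/N)^\times$ and $\hh(uc)=\hh(c)$ for all $c$ of order
$N$, then $u=\pm1$.
\end{proposition}

{\em Proof.} Let $\|y\|$ be the distance from $y$ to $\Z$, and let
$\sg(y)$ be the sign of $\sin2\pi y$. We write $\mathbf 1(\cdot)$ for
the indicator of a condition. For $y\notin\frac12\Z$ and
$\|y\|\ne\|y'\|$,
\begin{equation}\label{floor}
\fl{y+y'}+\fl{y-y'}-2\fl y=-\sg(y)\,\mathbf 1(\|y\|<\|y'\|).
\end{equation}
Applying this twice to (\ref{delta}), we obtain
\begin{equation}\label{between}
\delta_j=\sg(2jc)\,\bigl(\mathbf 1(\|2jc\|<\|c\|)-
\mathbf 1(\|2jc\|<\|2dc\|)\bigr).
\end{equation}
In particular, $\delta_j\in\{0,\pm1\}$. When the second factor is
nonzero, its sign does not depend on $j$.

If $0<c<1/n$, then (\ref{delta}) gives $\delta_j=-1$ for $2(j+d)c<1$ and
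$\delta_j=0$ otherwise. Thus
\begin{equation}\label{ramp}
\hh(c)=(\underbrace{1,\ldots,1}_{J},\,d-J),\qquad
J=\bigl|\{1\le j\le m:2(j+d)c<1\}\bigr| .
\end{equation}

{\sf Part $(i)$.} Here $n\ge5$. The sequence (\ref{ramp}) is not
symmetric if $1\le J<m$. So it suffices to find an integer $\nu$ prime
to $\ell$ with
\begin{equation}\label{window}
\frac N{2n}<\nu<\frac N{n+3},
\end{equation}
and to take $c=\nu/N$. If $N\ge\ell^2$, this interval has length at
least $N/(8n)>4$, and $\nu$ exists. If $N=\ell<2n$, take $\nu=1$, using
$n+3=2d+2<\ell$.

Let $N=\ell>2n$ and $\nu_0=\fl{\ell/2n}$. Then $\nu=\nu_0+1$ satisfies
(\ref{window}) unless
$$
2n\nu_0<\ell<(\nu_0+1)(n+3).
$$
These inequalities are impossible for $\nu_0\ge4$. For $\nu_0=3$ they
force $n=5$ and $\ell<32$. For $\nu_0=2$ they force $n\le7$ and
$\ell<30$. We are left with $\nu_0=1$ and $4d-1\le\ell\le4d+3$. Then
$d\ge9$.

In this case take $c=(\ell+3)/(2\ell)$. We have
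$\ell\|c\|=(\ell-3)/2$ and $\ell\|2dc\|=\ell-3d$. By (\ref{between}),
$$
\delta_j=1\ \text{ if }\ \ell-3d<3j<\tfrac{\ell-3}2,\qquad
\delta_j=-1\ \text{ if }\ \tfrac{\ell+3}2<3j<3d,
$$
and $\delta_j=0$ otherwise. The two intervals have the same length,
which is at least $d-3$. One endpoint of the second is a multiple of
$3$, so it contains no more multiples of $3$ than the first. Exactly one
multiple of $3$ lies between the intervals. Also
$\delta_1=\delta_2=0$, since $\ell-3d\ge8$. Hence the minimum of the
partial sums is $0$ and is attained at least three times, while their
maximum is positive and is attained exactly twice. So $\hh(c)$ is not
symmetric.
\smallskip

{\sf Part $(ii)$ for $N>2n$.} We claim that
\begin{equation}\label{regular}
\hh(c)=(1,\ldots,1)\quad\Longleftrightarrow\quad\|c\|<1/(2n).
\end{equation}
The implication $\Leftarrow$ follows from (\ref{ramp}) and
$\hh(-c)=\hh(c)$. Conversely, if $\hh(c)=(1,\ldots,1)$, then all
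$\delta_j$ are nonzero and equal. So all $\sg(2jc)$, $1\le j\le m$, are
equal. Changing the sign of $c$, we may assume that
$2c\equiv\theta$ with $0<\theta<1/(2m)$. If $c\equiv\theta/2$, then
(\ref{ramp}) applies and gives $\|c\|<1/(2n)$.

Suppose that $c\equiv(1+\theta)/2$. For $m\ge2$, the number $\theta$ is
less than both $\|c\|$ and $\|d\theta\|$. For $m=1$, each of the
inequalities $\theta<\|c\|$ and $\theta<\|2\theta\|$ is equivalent to
$\theta<1/3$. In either case $\delta_1=0$, a contradiction. This proves
(\ref{regular}).

Thus multiplication by $u$ preserves the set of units $\pm\nu$ with
$1\le\nu\le\nu_0$, where $\nu_0=\fl{N/2n}\le N/6$. Changing the sign of
$u$, we may assume that $1\le u\le\nu_0$. Suppose that $u\ge2$, and let
$\nu$ be the least integer prime to $\ell$ and greater than $\nu_0/u$.
Then $\nu\le\nu_0$. Indeed, $\nu=\fl{\nu_0/u}+1$ if $N=\ell$, while
$\nu\le\nu_0/2+2$ and $\nu_0\ge18$ if $N\ge\ell^2$. But
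$\nu_0<u\nu\le3\nu_0\le N/2$, so $u\nu$ is outside the set. Hence $u=1$.
\smallskip

{\sf Part $(ii)$ for $N<2n$.} Now $N=\ell$ and $n=\ell-2k$, with $k\ge2$
and $4k<\ell$. Put $\theta=2c$ and $c_j=(2j+1)c$. Since
$2d\equiv1-2k$ modulo $\ell$, formula (\ref{delta}) shows that
$\delta_j$ is the difference of the values at $j$ and $j-1$ of
$$
\sum_{i=1}^{k-1}\bigl(\fl{c_j+i\theta}-\fl{c_j-i\theta}\bigr).
$$
By (\ref{floor}), this sum is a constant minus
\begin{equation}\label{ksum}
\sum_{i=1}^{k-1}\sg(i\theta)\,\mathbf 1(\|i\theta\|<\|c_j\|).
\end{equation}
The integers $\ell\|c_j\|$ for $0\le j\le m$ and $\ell\|i\theta\|$ for
$1\le i<k$ together run once through $1,\ldots,(\ell-1)/2$. Put
$\kappa=\ell\|\theta\|$.

For $k=2$, the two multiplicities in (\ref{ksum}) are $\kappa-1$ and
$(\ell-1)/2-\kappa$. So $\hh(c)=(d)$ exactly when
$\ell\theta\equiv\pm1$ or $\pm\frac12$ modulo $\ell$. If $u\ne\pm1$
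preserves this set, then $u=\pm\frac12$ and
$\frac14\in\{\pm1,\pm\frac12\}$. This is impossible for $\ell>5$.

Let $k\ge3$. By (\ref{ramp}), the sequence
$\hh(1/\ell)=(1,\ldots,1,d-k+1)$ has $k$ terms. Suppose that
$\hh(c)=\hh(1/\ell)$. Then (\ref{ksum}) takes $k$ different values, so
all $\sg(i\theta)$, $1\le i<k$, are equal. This gives
$\ell\|i\theta\|=i\kappa$, and the interior terms of $\hh(c)$ equal
$\kappa-1$. Hence $\kappa=2$ and $c=\pm1/\ell$. Taking $c=u/\ell$
finishes the proof.
\sq

\section{\sc The Galois image}
\subsection{\bf The action}\label{sec:action}
Let $E$ be an elliptic curve over a number field $K$. We recall the
construction of \cite[Theorem 2.2]{Ch2} in its $p$-adic form. Let $\Pi$
be the geometric \'etale fundamental group of
$(E/\pm1)\setminus\{\alpha_0,\ldots,\alpha_3\}$, based at a $K$-rational
tangent vector at $\alpha_0$. The group $G_K$ acts on $\Pi$. The image
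of $\Z[v][X^{\pm1}]$ is a DAHA-stable lattice in $V$, so $\Pi$ acts
continuously on $V\otimes_\Q\Q_p$.

Twist this representation by $g\in G_{K(q)}$. The local monodromies have
orders dividing $2N$, and the three involutions are conjugate in
$GL(V)$. So the conjugacy classes of the local monodromies do not change,
and neither does the operator $\tilde T$ itself. By rigidity, $g$ acts as
the conjugation by an $F\otimes\Q_p$-linear operator $h_g$, which is
unique up to a scalar and commutes with $T$. The invariant Hermitian
form is unique up to proportionality, so $h_g$ is a similitude. Its
restriction to $V^{sym}$ defines the homomorphism $\rho_{q,p}$ of
(\ref{rho}). Another choice of the tangent vector multiplies $h_g$ by a
power of $T$ and does not change $\rho_{q,p}$.

Suppose that $E[2]\subset E(K)$. Then $E$ is a quadratic twist of a
Legendre curve with parameter $\lambda\in S(K)$. The restriction of
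$\cV$ to the fiber over $\lambda$ extends the twisted module $V$ to a
representation of $\Pi\rtimes G_{K(q)}$, in which $g$ must act by a
multiple of $h_g$. Therefore
\begin{equation}\label{proj}
\parbox{0.82\textwidth}{\em the component of $\rho_{q,p}$ at
$\iota:F\to\overline\Q_p$ is the projectivization of $W_\iota$, where
$W=\cW_\lambda$.}
\end{equation}

\subsection{\bf Varying the root of unity}
Let $K_\infty=K(\mu_{\ell^\infty})$. The next theorem holds with or
without complex multiplication.

\begin{theorem}\label{INTERP}
Let $E[2]\subset E(K)$ and $n<\ell$. There is a unique continuous
homomorphism
$$
\rho:\ G_{K_\infty}\to PGL(\cM)=PGL_d\bigl(\Z_\ell[[q-1]]\bigr)
$$
whose specialization at every root of unity $q\ne1$ of $\ell$-power
order is the restriction of $\rho_{q,\ell}$. Its specialization at $q=1$
is the projectivization of $\Sym^mT_\ell E$.
\end{theorem}

{\em Proof.} Let $\Delta$ be the geometric \'etale fundamental group of
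$S$ based at $\lambda$. It is a free profinite group with an action of
$G_K$. Define $\Theta:\Delta\to GL(\cM)$ by sending the generators from
(\ref{mono}) to $\gamma_\pm^2$. By Proposition \ref{LIMIT}, the image of
$\Theta$ modulo the maximal ideal of $R$ is $\Sym^mSL_2(\F_\ell)$. This
group is perfect and absolutely irreducible. Let $\Delta'$ be the closed
commutator subgroup of $\Delta$. By Burnside's theorem and Nakayama's
lemma, $\Theta(\Delta')$ spans $\End_R\cM$.

For $g\in G_{K_\infty}$, consider the assignment
\begin{equation}\label{assign}
\Theta(x)\mapsto\Theta(g(x)),\qquad x\in\Delta'.
\end{equation}
Specialize $v$ to a root of unity $\ne1$ of $\ell$-power order. By
(\ref{mono}), $\Theta$ then differs from the monodromy of $\cW$ by a
character, so the two agree on $\Delta'$. By (\ref{proj}), the
assignment (\ref{assign}) becomes the conjugation by
$\rho_{q,\ell}(g)$.

A nonzero element of $R$ has finitely many zeros in the open unit disc.
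Hence every $R$-linear relation among the $\Theta(x)$ also holds among
the $\Theta(g(x))$. So (\ref{assign}) extends to an automorphism of the
$R$-algebra $\End_R\cM$, that is, to an element $\rho(g)$ of
$PGL(\cM)$. Choosing a basis of $\End_R\cM$ in $\Theta(\Delta')$ shows
that $\rho$ is continuous. The uniqueness follows from the same property
of $R$.

At $v=1$, Proposition \ref{LIMIT} and (\ref{tau}) identify
$\Theta|_{\Delta'}$ with the monodromy on $\Sym^m$ of the Tate module of
the Legendre family. So (\ref{assign}) becomes the conjugation by $g$
acting on $\Sym^mT_\ell E$.
\sq

\subsection{\bf Lifts of symmetric powers}
We will need the following fact about compact $\ell$-adic groups.

\begin{lemma}\label{GROUP}
Let $2\le d\le(\ell-3)/2$, and let $\mathcal O$ be the ring of integers
of a finite extension of $\Q_\ell$. Let $\Gamma\subset PGL_d(\mathcal O)$
be a closed subgroup whose reduction is $PSL_2(\F_\ell)$, acting through
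$\Sym^{d-1}$. Then either $\Gamma$ is Zariski dense in $PGL_d$ over
$\overline\Q_\ell$, or $d\ge3$ and the normalizer of $\Gamma$ in
$PGL_d(\overline\Q_\ell)$ preserves a nondegenerate bilinear form up to
scalars.
\end{lemma}

{\em Proof.} Let $H$ be the Zariski closure of $\Gamma$, and let
$\Gamma^\circ=\Gamma\cap H^\circ$. The reduction of $\Gamma^\circ$ is
normal in the simple group $PSL_2(\F_\ell)$. Suppose that it is trivial.
Then $PSL_2(\F_\ell)$ is a quotient of $H/H^\circ$. The preimage of $H$
in $SL_d$ has a finite subgroup meeting all its components
\cite[Lemme 5.11]{BS}. By the theorem of Feit and Thompson \cite{FT}, a
finite linear group of degree less than $(\ell-1)/2$ in characteristic
zero has a normal Sylow $\ell$-subgroup. Such a group cannot map onto
$PSL_2(\F_\ell)$. So $\Gamma^\circ$ has the same reduction as $\Gamma$.
In particular, $H^\circ$ is irreducible and hence semisimple.

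Let $\tilde\Gamma$ be the preimage of $\Gamma^\circ$ in the simply
connected cover of $H^\circ$. It is a compact group of points over a
finite extension of $\Q_\ell$. It fixes a rational point of the
Bruhat--Tits building, which becomes hyperspecial after a further finite
extension; see \cite[Section 2]{La}. Enlarging $\mathcal O$, we may
assume that $\tilde\Gamma\subset\cH(\mathcal O)$ for a split semisimple
model $\cH$ of this cover.

Choose an $\cH$-stable lattice in the $d$-dimensional representation. By
the Brauer--Nesbitt theorem, $\tilde\Gamma$ acts on its reduction
through $\Sym^{d-1}$, up to scalars. So the special fiber of $\cH$ acts
irreducibly and contains a unipotent element with a single Jordan block.
A tensor product of two unipotent matrices of sizes at least $2$ has at
least two blocks. Hence $\cH$ is simple.

We now use Suprunenko's theorem \cite[Theorem 1.9]{Su}. In
characteristic at least $5$, a simple algebraic group with such a
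representation has type $A_{d-1}$, $A_1$, $B_{(d-1)/2}$, $C_{d/2}$ or
$G_2$. In the first case $H=PGL_d$, and this is the only case for $d=2$.
In the other cases, all representations of the simply connected cover of
$H^\circ$ are self-dual. So there is an invariant bilinear form. It is
unique up to proportionality by irreducibility, and the claim about the
normalizer follows.
\sq

\subsection{\bf Main Theorem}
Recall that $\mathbf G=\mathrm{Res}_{F^+/\Q}\,PU(V^{sym})$, where
$V=V_{2d-1}$ and $\dim V^{sym}=d$.

\begin{theorem}\label{MAIN}
Let $E$ be an elliptic curve over a number field $K$. Let $\ell\ge37$ be
a prime such that the image of $G_K$ in $\mathrm{Aut}\,E[\ell]$ contains
$SL_2(\F_\ell)$. Let $q^{1/4}\ne1$ be a root of unity of $\ell$-power
order, and let $2\le d\le(\ell-3)/2$. Then for every prime $p$, the image
of
$$
\rho_{q,p}:\ G_{K(q)}\to\mathbf G(\Q_p)
$$
is Zariski dense in $\mathbf G$ and open in $\mathbf G(\Q_p)$.

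If $E$ has no complex multiplication over $\overline\Q$, the assumption
on $\ell$ holds for all but finitely many primes.
\end{theorem}

{\em Proof.} The last statement is Serre's theorem \cite{Se}. Since
$SL_2(\F_\ell)$ is perfect, the assumption on $E[\ell]$ is preserved by
solvable Galois extensions of $K$. We replace $K$ by $K(E[2],q)$, so
that (\ref{proj}) applies. The image of $G_{K_\infty}$ on $E[\ell]$ is
then exactly $SL_2(\F_\ell)$.
\smallskip

{\sf The prime $p=\ell$.} Fix $\iota:F\to\overline\Q_\ell$, and let
$\Gamma$ be the image of $G_{K_\infty}$ in $PGL(W_\iota)$. By Theorem
\ref{INTERP}, it lies in $PGL_d(\Z_\ell[q])$. The specializations of
$\rho$ at $q$ and at $1$ have the same reduction, which is
$\Sym^mE[\ell]$. So Lemma \ref{GROUP} applies to $\Gamma$.

Suppose that $\Gamma$ is not Zariski dense. The image of $G_K$
normalizes $\Gamma$. Hence $d\ge3$, and $W_\iota$ is isomorphic to a
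twist of its dual by a character. The multiplicities of its Hodge--Tate
weights are then symmetric at every embedding $\varsigma$ of $K$. As
$\varsigma$ varies, $c(\varsigma,\iota)$ runs through all elements of
order $N$. This contradicts Theorem \ref{HODGE} and Proposition
\ref{ASYM}$(i)$. So the Zariski closure of the image of $G_K$ in
$GL(W_\iota)$ contains $SL_d$.
\smallskip

{\sf Other primes.} In a semisimple compatible system with coefficients
in a number field, the semisimple rank of the algebraic monodromy group
does not depend on the place \cite[Theorem 3.19, Remark 3.22]{Hu}. Thus,
for every $p$ and every $\iota:F\to\overline\Q_p$, the monodromy group
of the semisimplification of $W_\iota$ has semisimple rank $d-1$. The
only connected semisimple subgroup of $GL_d$ of rank $d-1$ is $SL_d$. So
$W_\iota$ is irreducible, and its projective image is Zariski dense.
\smallskip

{\sf Independence of the embeddings.} Over $\overline\Q_p$, the group
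$\mathbf G$ is a product of copies of $PGL_d$, one for each pair of
complex conjugate embeddings $\iota$ of $F$. The Zariski closure of the
image of $\rho_{q,p}$ maps onto each factor. Suppose that it is not the
whole product. By Goursat's lemma, its image in some product of two
factors is the graph of an isomorphism.

So there are $\iota,\iota'$ with $\iota'(v)=\iota(v)^u$ and
$u\ne\pm1$, such that $W_{\iota'}$ is a twist of $W_\iota$ or of its
dual by a character. By (\ref{defc}), we have
$c(\varsigma,\iota')=u\,c(\varsigma,\iota)$. Comparing the Hodge--Tate
weights at all $\varsigma$ gives $\hh(uc)=\hh(c)$ for all $c$ of order
$N$. This contradicts Proposition \ref{ASYM}$(ii)$. Hence the image is
Zariski dense in $\mathbf G$.

Finally, the image is a compact $p$-adic Lie group. By density, its Lie
algebra is an ideal in the Lie algebra of $\mathbf G(\Q_p)$, and its
projection to each $\Q_p$-simple factor is nonzero. So it is the whole
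Lie algebra, and the image is open.
\sq

\subsection{\bf Special cases and complements}
For $N=\ell$, we have $t=q^k$ and $d=(\ell+1)/2-k$. So Theorem
\ref{MAIN} covers all integers $k\ge2$ with $\dim V^{sym}>1$. If $E$ is
a semistable elliptic curve over $\Q$, it applies to every $\ell\ge37$,
by Mazur's theorem \cite[Theorem 4]{Ma}.
\smallskip

\rmk The case $k=1$ has to be excluded. Here $2d\equiv-1$ modulo $\ell$,
and (\ref{between}) gives $\delta_j=0$ for all $j$ and $c$. So the
monodromy of $\cW$ is unitary at all embeddings of $F$. It also
preserves a lattice, so it is finite. The projective Galois image
normalizes this finite irreducible group and is finite as well.
\smallskip

{\sf The whole module.}
We have $V=V^{sym}\oplus V^{alt}$, where $T=-t^{-1/2}$ on $V^{alt}$.
Since the $h_g$ commute with $T$, they preserve both summands.

\begin{corollary}\label{WHOLE}
Under the assumptions of Theorem \ref{MAIN}, the operators $h_g$ have
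open image in
$\bigl(PU(V^{sym})\times PU(V^{alt})\bigr)(F^+\otimes\Q_p)$.
\end{corollary}

{\em Proof.} For $d=2$, the space $V^{alt}$ is a line. Let $d\ge3$.
Multiplication by $t^{1/2}X-t^{-1/2}X^{-1}$ identifies $V_{n-2}^{sym}$
with $V_n^{alt}$ and commutes with $\cZ$. On $V_n^{alt}$ we have
$\cL=(T-t^{1/2})\pi$, that is,
$$
(\cL f)(X)=a(X)\bigl(f(v^2X)-f(v^2X^{-1})\bigr).
$$
Under our identification, this becomes (\ref{macd}) with $t^{1/2}$
replaced by $v^2t^{1/2}=v^{-(n-2)}$. So the identification commutes with
$\gamma_\pm$. As in the proof of Theorem \ref{INTERP}, the projective
Galois action is determined by the monodromy over $S$, through
(\ref{assign}). Hence the actions on $V_{n-2}^{sym}$ and $V_n^{alt}$
agree over $K(E[2],q)$. Theorem \ref{MAIN} now applies to both summands.
Since $PGL_d$ and $PGL_{d-1}$ are not isomorphic, Goursat's lemma gives
density in the product, and openness follows as before.
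\sq

{\sf Refined Jones polynomials.}
The arithmetic refined Jones polynomials of $g$ are defined in
\cite{Ch2} as the values $J_i(g)=(h_gp_i)(t^{-1/2})$. Here $p_0=1$,
$p_1=\cZ,\ldots$ are the symmetric Macdonald polynomials. It is asked
there whether these values can lie in $F$ when the elliptic braid group
has infinite image. They depend on the normalization of $h_g$, but
their ratios do not.

\begin{corollary}\label{JONES}
Under the assumptions of Theorem \ref{MAIN}, the ratio
$J_1(g)/J_0(g)$ takes uncountably many values in each completion of $F$
at a finite place. In particular, it is transcendental for some $g$.
\end{corollary}

{\em Proof.} The function $h\mapsto(hp_1)(t^{-1/2})/(hp_0)(t^{-1/2})$ is
a nonconstant rational function on $PGL(V^{sym})$, regular at the
identity. So it is analytic and nonconstant on every sufficiently small
open subgroup of $\mathbf G(\Q_p)$.
\sq

Algebraicity does hold for the conjugacy classes of Frobenius elements.
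By Section \ref{sec:motives}, their characteristic polynomials on
$W_\iota$ have coefficients in $F$ and do not depend on $\iota$.

\subsection{\bf Some perspectives}
$(a)$ Theorem \ref{MAIN} says nothing about curves with complex
multiplication, since $\Sym^mE[\ell]$ is then reducible over a quadratic
extension of $K$. Theorem \ref{INTERP} and the formula for the Hodge
numbers remain valid for them. It is natural to ask whether the image is
open for large $N$ whenever $j(E)\ne0,1728$.

$(b)$ We treated the modules $V_n$ at roots of unity of odd prime power
order. Composite orders, half-integral $k$ in the Verlinde series, and
the non-semisimple modules of \cite{Ch2} are not covered. We also give
no bound for the index of the image in a maximal compact subgroup.

$(c)$ For other root systems, the symmetric part of a perfect
representation is in general a reducible $SL_2$-module at $q=1$. So
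Lemma \ref{GROUP} does not apply directly, and an extension to higher
rank will need information on the first terms of the expansion of $\rho$
in powers of $q-1$.

\end{document}
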